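# The Donaldson–Corlette correspondence over simplicial complexes of any dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Daskalopoulos, Mese and Wilkin identified the irreducible $\mathrm{SL}(m,\mathbb C)$ character variety of an admissible 2-complex with a moduli space of Higgs pairs. We prove the correspondence in every dimension, for every real or complex reductive algebraic group, and for the whole character variety. We find the optimal range of weights. We also show that framed Higgs pairs form a real analytic subset of the representation variety and depend analytically on their holonomy, even at reducible and singular points.

## 1. Introduction

### Previous results

Donaldson [Do] and Corlette [Co] proved that semisimple flat bundles on closed manifolds carry harmonic metrics. To my knowledge, the best correspondence of moduli spaces over complexes is the following.

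> **Theorem [DMW].** Let $X$ be an admissible 2-complex without boundary, made of equilateral triangles. For small $\delta>0$, holonomy is a homeomorphism from the moduli space of irreducible balanced $\mathrm{SL}(m,\mathbb C)$ Higgs pairs of class $L^2_{1,\delta}$ on a fixed bundle onto the corresponding part of the irreducible character variety.

Harmonic maps from higher-dimensional complexes are known to be Hölder continuous [Ch, EF], with exponents bounded below by eigenvalues of links [B+]. Their smoothness up to codimension-one faces is studied in [DM]. The optimal Hölder exponent for scalar equations on stratified spaces was found in [ACM].

On closed manifolds, harmonic maps normalised at a point depend continuously on the representation [Sp]. Smooth or analytic dependence is known under irreducibility or nondegeneracy hypotheses [Sl, To, AR].

### Setting

Let $X$ be a finite connected simplicial complex of dimension $n\ge2$, possibly with boundary, and let $\Gamma=\pi_1(X)$. We assume $X$ is *admissible*:

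- every simplex lies in an $n$-simplex;
- any two $n$-simplices containing a simplex $\tau$ are joined by a chain of $n$-simplices containing $\tau$, in which consecutive members share an $(n-1)$-face.

*Smooth* means smooth on each closed simplex, within the domain of definition, with matching pull-backs to common faces. Fix any smooth Riemannian metric on $X$. Let $Z$ be the $(n-2)$-skeleton, $X_*=X\setminus Z$, and $\ell=\operatorname{dist}(\cdot,Z)$.

For $y\in X$, let $\Sigma_y$ be the unit sphere of the tangent cone at $y$. Let $\lambda_1(\Sigma_y)$ be the first positive eigenvalue of its Dirichlet integral, on functions whose traces match along codimension-one faces. Define $\alpha=\alpha(X)\ge 0$ by
$$\alpha(\alpha+n-2)=\inf_y\lambda_1(\Sigma_y).$$
The $\Sigma_y$ are uniformly bi-Lipschitz to finitely many models and include the round sphere, so $0<\alpha\le1$. For $n=2$ we have $\alpha=\min\bigl(1,\min_v\sqrt{\lambda_1(\mathrm{Lk}\,v)}\bigr)$, where the links are metric graphs.

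Let $G\subset \mathrm{GL}(m,\mathbb C)$ be a real algebraic subgroup closed under $g\mapsto g^*$. Every real or complex reductive algebraic group has this form. Put $K=G\cap \mathrm U(m)$, with Cartan decomposition $\mathfrak g=\mathfrak k\oplus\mathfrak p$. Embed $\mathcal R=\operatorname{Hom}(\Gamma,G)$ in $G^I$ using a finite symmetric generating set $I$. We use two facts from invariant theory.

- A conjugation orbit is closed if and only if the representation on $\mathbb C^m$ is semisimple [Ri].
- Each orbit closure contains a unique closed orbit. This defines a map $\pi:\mathcal R\to\mathcal X$ to the set of closed orbits. In the quotient topology, $\mathcal X$ is locally compact and Hausdorff, and each compact subset is the image of a compact set of semisimple representations [RS].

For complex $G$, $\mathcal X$ is the affine character variety with its classical topology.

Let $P\to X$ be a smooth principal $K$-bundle with a smooth connection $A_0$. Let $\mathcal X_P\subset\mathcal X$ consist of the classes whose flat bundle is topologically isomorphic to $P\times_KG$.

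A *Higgs pair* is a smooth $K$-connection $A$ and a smooth 1-form $\psi$ with values in $P\times_K\mathfrak p$, both over $X_*$, such that
$$F_A+\psi\wedge\psi=0,\qquad d_A\psi=0,\qquad d_A^*\psi=0,$$
and such that $\psi$ is *balanced*. This means that $\sum_{\sigma\supset\tau}\psi_\sigma(\nu_\sigma)=0$ on each open $(n-1)$-simplex $\tau$, where the $\nu_\sigma$ are the inward unit normals. The first two equations say that $A+\psi$ is flat.

We record a pair by $b=A-A_0+\psi$ and put
$$\|b\|_{k,a}=\sum_{j\le k}\sup \ell^{\,1+j-a}|\nabla^jb|.$$
Let $\mathcal M_{k,a}(P)$ be the space of Higgs pairs of finite norm, modulo $K$-gauge transformations that are continuous on $X$ and smooth on $X_*$. It has the quotient of the norm topology.

For $n=2$ we also use the norms $L^2_{k,\delta}$ of [DMW]. A punctured neighbourhood of a vertex $v$ is viewed as a cylinder $(t_0,\infty)\times \mathrm{Lk}\,v$ with $t=-\log r$, and the measure in the $L^2_k$ norm is weighted there by $e^{\delta t}$.

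### New results

Fix $k\ge0$ and $0<a<\alpha(X)$.

**Theorem A.**

1. Holonomy is a homeomorphism $\mathcal M_{k,a}(P)\to\mathcal X_P$. The energy $\|\psi\|_{L^2}^2$ is continuous and proper.
2. If $n=2$, the same holds for the norm $L^2_{k,\delta}$ whenever $k\ge1$ and $0<\delta<2\alpha(X)$.
3. Take a Higgs pair on any $K$-bundle over $X_*$, with no growth condition on $A$. If $\psi\in L^2$ and the holonomy factors through $\Gamma$, then the pair is isomorphic over $X_*$ to one in some $\mathcal M_{k,a}(P)$.
4. The ranges are optimal. For every piecewise flat closed oriented surface of genus at least two and $G=\mathrm{SL}(3,\mathbb C)$, part 2 fails for every $\delta\notin(0,2\alpha)$. In every dimension there is an $X$ for which part 1 fails for all exponents greater than $\alpha(X)$.

Let $\mathcal H\subset\mathcal R$ be the set of holonomies of the pairs in part 1, for all $P$, computed in $K$-frames at a base vertex. It parametrises framed Higgs pairs. A map from a subset of $G^I$ to a Banach space is called *analytic* if it is locally the restriction of a real analytic map.

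**Theorem B.**

1. $\mathcal H$ is a closed real analytic subset of $\mathcal R$, and $\mathcal H/K\to\mathcal X$ is a homeomorphism. Near every point of $\mathcal H$, reducible or not, there is a family of Higgs pairs $b_\rho$, $\rho\in\mathcal H$, with holonomy $\rho$, which is analytic for $\|\cdot\|_{k,a}$.
2. Suppose $\rho_0$ is semisimple and its centraliser has Lie algebra $\mathfrak g^G$. Then such an analytic family exists on a full neighbourhood of $\rho_0$ in $\mathcal R$, even if $\mathcal R$ is singular there.
3. Suppose $G$ is complex, and embed $\mathcal X$ in affine space by invariant polynomials. Then the inverse of holonomy is locally Hölder. That is, for each compact subset of $\mathcal X_P$ there are $C,\epsilon>0$ such that any two of its points $z,z'$ are represented by pairs with $\|b-b'\|_{k,a}\le C|z-z'|^\epsilon$.

Theorem A(2) contains the theorem of [DMW], as explained at the end of §4. Theorem B(2) shows that the inverse of their homeomorphism is analytic. Theorem B(1) strengthens Spinaci's continuity theorem even for closed manifolds.

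The variational argument and the integrations by parts adapt those of [Do, Co]. Normalising at a base point follows [Si, Sp]. The exponent $\alpha$ and the division into scales in Lemma 1 follow [ACM].

## 2. Linear estimates

On the universal cover $\tilde X$, distances and balls refer to the path metric in which all simplices are regular with unit edges. Integrals and inner products use the given metric.

A function is in $H^1_{\rm loc}$ if it is $H^1$ on each $n$-simplex and its traces match on $(n-1)$-faces. By admissibility, functions on $\tilde X$ or $\Sigma_y$ with zero differential are constant. Rellich's theorem then gives the usual Poincaré inequalities.

The *harmonic replacement* of $f$ on a ball minimises the Dirichlet integral among functions equal to $f$ outside the ball. We call $f$ *subharmonic* if $\int df\cdot d\varphi\le0$ for all compactly supported $\varphi\ge0$ in $H^1$. Testing with positive parts shows that a subharmonic function lies below its replacement. It also shows that replacement on $B(x,R)$ preserves inequalities valid on $B(x,2R)$.

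We consider vector-valued $H^1$ solutions $s$ of
$$\int (J\,ds)\cdot d\xi=\int (F\cdot d\xi+f\cdot\xi)\quad\text{for all compactly supported }\xi\in H^1. \tag{1}$$
Here $J$ is a continuous field of symmetric matrices acting on the values of $s$, with $\Lambda^{-1}\le J\le\Lambda$.

**Lemma 1.** Put $p=n-2+2a$. Let $s$ solve (1) on $B(x,R)$, with $R\le1$. Suppose that the integral of $|F|^2+|f|^2$ over any ball of radius $r$ is at most $M^2r^p$. Then $s$ is continuous near $x$, and
$$\operatorname{osc}_{B(x,r)}s\le Cr^a\bigl(R^{-p/2}\|ds\|_{L^2(B(x,R))}+M\bigr)\qquad(r\le cR).$$
The constants depend only on $X$, $a$, $\Lambda$ and the modulus of continuity of $J$.

*Proof.* Put $\Psi(r)=r^{-p}\int_{B(x,r)}|ds|^2+M^2$. We claim that
$$\Psi(r)\le C\Psi(r')\qquad(r\le r'\le R). \tag{2}$$
This is trivial when $r'/r$ is bounded.

*Cones.* Let $y$ lie in an open $j$-simplex. The affine structure identifies $B(y,c\operatorname{dist}(y,\tilde X^{(j-1)}))$ with a neighbourhood of the apex in the tangent cone at $y$. For $j=0$, read the distance as $1$. The identification is uniformly bi-Lipschitz on simplices. Let $C_t$ be the ball of radius $t$ in the flat cone.

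Expand a harmonic function $v$ on $C_{t'}$ in orthonormal eigenfunctions $\phi_i$ of $\Sigma_y$. The coefficients solve Euler's equation, and finite energy excludes the singular solutions. Thus $v=\text{const}+\sum c_it^{\alpha_i}\phi_i$ with $\alpha_i\ge\alpha$, and
$$\int_{C_t}|dv|^2=\sum\alpha_i|c_i|^2t^{n-2+2\alpha_i}\le (t/t')^{n-2+2\alpha}\int_{C_{t'}}|dv|^2.$$

Now let $v$ be the flat harmonic replacement of $s$ on $C_{t'}$, and put $\mathcal E(t)=\int_{C_t}|ds|^2$. The function $v$ solves the homogeneous system with $J$ and the metric frozen at $y$. Test both equations with $s-v$, and use $\|s-v\|_2\le Ct'\|d(s-v)\|_2$. This gives
$$\|d(s-v)\|_2^2\le\varepsilon(t')\mathcal E(t')+CM^2t'^p,$$
where $\varepsilon(t')\to0$ as $t'\to0$, uniformly in $y$. Hence
$$\mathcal E(t)\le C\bigl((t/t')^{n-2+2\alpha}+\varepsilon(t')\bigr)\mathcal E(t')+CM^2t'^p.$$
Since $p<n-2+2\alpha$, the iteration lemma [Gi, Ch. III, Lemma 2.1] gives
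$$t^{-p}\mathcal E(t)\le C\bigl(t'^{-p}\mathcal E(t')+M^2\bigr).$$
This holds for $t\le t'$ below a uniform radius. After enlarging $C$, it holds whenever $C_{t'}$ lies in both the conical neighbourhood and the domain of $s$.

*General centres.* Let $d_j=\operatorname{dist}(x,\tilde X^{(j)})$, attained at $y_j$, and put $d_{-1}=1$. Note that $d_n=0$. Fix a large $L$ depending only on $X$.

Suppose $r>0$ lies in $[Ld_j,d_{j-1}/L]$. Then $\operatorname{dist}(y_j,\tilde X^{(j-1)})\ge d_{j-1}/2$. So $B(x,r)$ lies between two cone balls about $y_j$ with radii comparable to $r$, inside the conical neighbourhood of $y_j$. Thus (2) holds on each of these $n+1$ intervals. The remaining radii lie in the intervals $[d_j/L,Ld_j]$, which have bounded ratio. Composing the estimates proves (2).

Apply (2) at every centre in $B(x,R/2)$. Morrey's Dirichlet growth theorem gives the Hölder estimate on each $n$-simplex. The continuous representatives agree on $(n-1)$-faces, and hence on all faces by admissibility. Finally, $B(x,r)$ is connected and meets boundedly many simplices, so we may sum the oscillations. ∎

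For small $c$ and $x\in\tilde X_*$, the ball $B(x,4c\ell(x))$ meets at most one $(n-1)$-simplex. Let $|\cdot|_{k,\mu;x}$ be the $C^{k,\mu}$ norm on the pieces $\sigma\cap B(x,c\ell(x))$, with each seminorm of order $j$ multiplied by $\ell(x)^j$.

**Lemma 2.** Let $0<\mu<1$ and $B'=B(x,2c\ell(x))$. Solutions of (1) satisfy
$$|ds|_{k,\mu;x}\le C\Bigl(\ell(x)^{-1}\operatorname{osc}_{B'}s+\sup_{x'\in B'}\bigl(|F|_{k,\mu;x'}+|f|_{k,\mu;x'}\bigr)\Bigr),$$
where $C$ depends on $X,k,\mu,\Lambda$ and $\sup_{x'\in B'}|J|_{k,\mu;x'}$.

*Proof.* Rescale by $\ell(x)^{-1}$. The metrics remain uniformly smooth. Inside a simplex this is the interior Schauder estimate.

Near an $(n-1)$-face, use normal coordinates to regard the restrictions of $s$ to the adjacent simplices as one system on a half-ball. In these coordinates the metrics coincide along the face. Freeze the coefficients at a point of the face and multiply by $J^{-1}$. The system then splits into a Neumann problem for the Laplacian, for the sum of the restrictions, and Dirichlet problems for their differences. So the boundary Schauder estimates for systems in divergence form apply [Mo, Ch. 6]. ∎

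## 3. Harmonic metrics

Let $N=\exp\mathfrak p$, the set of positive definite elements of $G$. With the metric $\operatorname{tr}((h^{-1}\delta h)^2)$ it is a Hadamard manifold, and $\operatorname{dist}(1,e^u)=|u|$. The group $G$ acts transitively and isometrically by $g\cdot h=(g^*)^{-1}hg^{-1}$.

In the coordinate $u=\log h$, and in an eigenbasis of $u$ with eigenvalues $u_i$, the metric is
$$|\xi|_u^2=\sum_{i,j}|\xi_{ij}|^2\Bigl(\frac{\sinh((u_i-u_j)/2)}{(u_i-u_j)/2}\Bigr)^2\ \ge\ |\xi|^2. \tag{3}$$

A *$\rho$-metric* is a $\rho$-equivariant map $h=e^u:\tilde X\to N$ with $u\in H^1_{\rm loc}$ and with finite energy
$$E(h)=\int_X|du|_u^2=\int_X\operatorname{tr}(\theta\cdot\theta),\qquad\theta=h^{-1}dh.$$
The dot contracts the form indices and multiplies the matrices. By (3) and the chain rule on lines, $g\cdot h$ is a $g\rho g^{-1}$-metric of the same energy.

We call $h$ *harmonic* if $h^{\pm1}$ are locally bounded and
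$$\int\operatorname{tr}(\theta\cdot d\xi)=0\quad\text{for all compactly supported matrix-valued }\xi\in H^1. \tag{4}$$

A *section* is a matrix function with $\xi(\gamma x)=\rho(\gamma)\xi(x)\rho(\gamma)^{-1}$. By a partition of unity, (4) is equivalent to $\int_X\operatorname{tr}(\theta\cdot d\xi)=0$ for all $H^1$ sections. The $h$-adjoint $\xi^\dagger=h^{-1}\xi^*h$ satisfies
$$(d\xi)^\dagger=d(\xi^\dagger)+[\theta,\xi^\dagger].$$

**Lemma 3.** Let $h$ be a harmonic $\rho$-metric.

(a) Both $h$ and $h^{-1}$ are subharmonic for the order on Hermitian matrices.

(b) The representation $\rho$ is semisimple.

(c) If $h'$ is another harmonic $\rho$-metric, then $h^{-1}h'$ is constant, and $h'=g\cdot h$ for some $g\in G$ centralising $\rho$.

*Proof.* (a) By (4), each entry of $\theta$ is weakly divergence free. Since $dh=h\theta$ and $d(h^{-1})=-\theta h^{-1}$, the product rule gives the weak identities
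$$\Delta h=dh\cdot h^{-1}dh\ge0,\qquad \Delta(h^{-1})=d(h^{-1})\cdot h\,d(h^{-1})\ge0. \tag{5}$$

(b) Let $Q$ be the $h$-orthogonal projection onto an invariant subspace of $\mathbb C^m$. It is an $H^1$ section with $Q^\dagger=Q$ and $dQ=Q\,dQ\,(1-Q)$. Therefore
$$\operatorname{tr}((dQ)^\dagger\cdot dQ)=\operatorname{tr}((dQ+[\theta,Q])\cdot dQ)=\operatorname{tr}(\theta\cdot dQ).$$
The right side integrates to zero. So $Q$ is constant, and its kernel is an invariant complement.

(c) The section $S=h^{-1}h'$ is $h$-self-adjoint and positive, and $\theta'-\theta=S^{-1}(dS)^\dagger$. Testing both equations with $S$ gives
$$\int_X\operatorname{tr}\bigl(S^{-1}(dS)^\dagger\cdot dS\bigr)=0.$$
So $S$ is constant and commutes with $\rho$. It is conjugate in $G$ to an element of $N$. Hence $g=S^{-1/2}$ lies in $G$, and $g\cdot h=hS=h'$. ∎

**Lemma 4.** A harmonic metric is locally $C^a$ on $\tilde X$ and smooth on $\tilde X_*$, where $\theta$ is coclosed and balanced. On each finite subcomplex,
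$$|\nabla^jh|\le C_j\,\ell^{\,a-j}\qquad(j\ge1).$$
The estimates are uniform in families for which $h^{\pm1}$ and $\|dh\|_{L^2}$ are bounded on every finite subcomplex.

*Proof.* We first prove continuity. Suppose that $h_1\le h\le(1+\omega)h_1$ on $B(x,2R)$ for a constant positive matrix $h_1$. After a constant change of basis, $h_1=1$. Then $(h-1)(1+\omega-h)\ge0$, which says
$$(1+\omega)h^{-1}\le2+\omega-h.$$
Let $v$ be the harmonic replacement of $h$ on $B(x,R)$. Then $1\le v\le1+\omega$, and Lemma 3(a) gives
$$h\le v,\qquad(1+\omega)h^{-1}\le2+\omega-v.$$

Put $V=v(x)$. By Caccioppoli's inequality and Lemma 1, there is $\varepsilon\in(0,\tfrac12)$, depending only on $X$, such that $\pm(v-V)\le\omega/8$ on $B(x,2\varepsilon R)$. On this ball,
$$h_2:=(1+\omega)\bigl(2+\omega-V+\omega/8\bigr)^{-1}\ \le\ h\ \le\ V+\omega/8.$$
The two bounds commute. By the arithmetic–geometric mean inequality, their ratio is at most
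$$\frac{(1+5\omega/8)^2}{1+\omega}\le1+\frac\omega2.$$
Thus $h_2\le h\le(1+\omega/2)h_2$ on $B(x,2\varepsilon R)$. Iteration gives a uniform modulus of continuity for $h$.

Now (4) is a system of type (1) for $s=h$, with $F=f=0$ and with $J$ equal to left multiplication by $h^{-1}$. Lemma 1 gives the $C^a$ bound. Lemma 2, applied inductively with $\mu=a$, gives smoothness and the derivative bounds. Integration by parts in (4) shows that $\theta$ is coclosed and balanced. ∎

Fix a lift $x_0\in\tilde X$ of the base vertex.

**Lemma 5.** (a) Every semisimple $\rho$ has a harmonic metric, and all harmonic metrics minimise $E$.

(b) Consider the pairs $(\rho,h)$ with $h$ harmonic, $h(x_0)=1$ and $E(h)\le T$. The representations $\rho$ lie in a compact set, and $h^{\pm1}$ are uniformly bounded on each finite subcomplex.

*Proof.* Fix an $n$-simplex $\sigma_0\subset\tilde X$. Given $h$, act by $G$ so that the minimum point of $q\mapsto\int_{\sigma_0}\operatorname{dist}(h,q)^2$ is $1$. Then $\int_{\sigma_0}u=0$. We call such an $h$ *centred*.

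For centred $h$ with $E(h)\le T$, the Poincaré inequality and (3) bound $u$ in $H^1$ on each finite subcomplex. Also
$$\operatorname{dist}(1,\rho(\gamma)\cdot1)\le|u(\gamma x)|+|u(x)|.$$
Integrating over $\sigma_0$ shows that $\rho$ lies in a compact set.

*Existence of a minimiser.* Let $\rho$ be semisimple, and centre the terms of a minimising sequence. Along a subsequence, the logarithms converge weakly in $H^1_{\rm loc}$ and almost everywhere, and the conjugated representations converge. The limit representation is conjugate to $\rho$, because the orbit is closed. The energy is lower semicontinuous, since $|du|_u^2$ is nonnegative, continuous in $u$ and convex in $du$. So a minimiser exists.

*Boundedness of minimisers.* Let $h=e^u$ be a minimiser and put $f=|u|$. Let $v\ge0$ be the harmonic replacement of $f$ on a ball of small fixed radius. Put $f'=\min(f,v)$ and $u'=(f'/f)u$, and extend this modification equivariantly.

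By (3), $|du|^2_u$ is the sum of $|df|^2$ and an angular term. Radial contraction does not increase the angular term, because $\sinh t/t$ increases with $|t|$. Hence
$$0\le E(e^{u'})-E(e^u)\le\int\bigl(|df'|^2-|df|^2\bigr)=-\int|d(f-v)^+|^2.$$
Thus $f\le v$. Lemma 1, applied to $v$, bounds $|u|$ locally in terms of its local $H^1$ norm.

*The equation.* Let $\xi$ be a bounded $\mathfrak g$-valued $H^1$ section. The derivative of $E(e^{t\xi^*}he^{t\xi})$ at $t=0$ is $4\operatorname{Re}\int_X\operatorname{tr}(\theta\cdot d\xi)$, so this integral vanishes. The form $\operatorname{Re}\operatorname{tr}(\xi\eta)$ is $G$-invariant and nondegenerate on $\mathfrak g$, and $\theta$ is $\mathfrak g$-valued. So the integral vanishes for all bounded matrix-valued $H^1$ sections. Replacing $\xi$ by $i\xi$ and truncating gives (4).

So minimisers are harmonic. By Lemma 3(b) and (c), all harmonic metrics are minimisers. This proves (a).

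In (b), the bounds above apply to the centred translate $g\cdot h$. Its value $g\cdot1$ at $x_0$ is bounded, so $g$ lies in a compact set. This proves (b). ∎

**Lemma 6.** Let $\rho_0\in\mathcal R$. For $\rho\in\mathcal R$ near $\rho_0$ there are smooth maps $q_\rho:\tilde X\to G$ with
$$q_\rho(\gamma x)=\rho(\gamma)q_\rho(x)\rho_0(\gamma)^{-1},\qquad q_{\rho_0}=1,\qquad q_\rho(x_0)=1.$$
On each simplex, $q_\rho$ is analytic in $\rho$ for every $C^j$ norm.

*Proof.* Choose representatives $v$ for the orbits of vertices, including $x_0$. Put $q_\rho(\gamma v)=\rho(\gamma)\rho_0(\gamma)^{-1}$. Let $\Omega$ be the union of one closed lift of each $n$-simplex. On a simplex of $\Omega$ with vertices $v_i$, define $q=q_\rho(\sum t_iv_i)$ to be the solution near $1$ of
$$\sum_i t_i\log\bigl(q^{-1}q_\rho(v_i)\bigr)=0.$$
By the implicit function theorem it is unique and analytic in $(t,\rho)$. After fixing words for the finitely many $\gamma$ involved, the formula makes sense on a neighbourhood of $\rho_0$ in $G^I$.

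The equation is compatible with restriction to faces, and with simultaneous left and right translation of $q$ and the $q_\rho(v_i)$. Only finitely many $\gamma$ identify points of $\Omega$. So, for $\rho\in\mathcal R$ near $\rho_0$, uniqueness shows that $q_\rho$ extends equivariantly to $\tilde X$. ∎

Thus nearby representations have isomorphic bundles, and $\mathcal X_P$ is open and closed. Since $N$ is contractible, there is a smooth $\rho_0$-metric $h$. The $\rho$-metrics $q_\rho\cdot h$ show that the infimum of the energy is locally bounded on $\mathcal R$.

For now, define $\mathcal H$ as the set of $\rho$ that have a harmonic metric $h_\rho$ with $h_\rho(x_0)=1$. This metric is unique by Lemma 3(c). Section 4 shows that this agrees with the definition in §1.

**Proposition 7.** The set $\mathcal H$ is closed. On each finite subcomplex, $h_\rho$ depends continuously on $\rho\in\mathcal H$ for the norm $\sup|h|+\|dh\|_{k,a}$. The energy is continuous and proper on $\mathcal H$. The map $\mathcal H/K\to\mathcal X$ is a homeomorphism.

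*Proof.* Take a sequence in $\mathcal H$ with bounded energy. Apply Lemma 5(b), and Lemma 4 with an exponent $a'\in(a,\alpha)$. Along a subsequence, the representations converge, and the metrics converge locally uniformly on $\tilde X$ and smoothly on compact subsets of $\tilde X_*$. Since $a'>a$, their differentials converge in $\|\cdot\|_{k,a}$, and hence in $L^2$, on finite subcomplexes. So the limit is harmonic and the energies converge.

Sequences in $\mathcal H$ that converge in $\mathcal R$ have bounded energy. With the uniqueness of $h_\rho$, this proves the first three assertions.

The map $\mathcal H/K\to\mathcal X$ is onto by Lemma 5(a). Suppose that $\rho$ and $\rho'=g\rho g^{-1}$ lie in $\mathcal H$. By Lemma 3(c), $h_{\rho'}=(zg)\cdot h_\rho$ for some $z$ centralising $\rho'$. Evaluating at $x_0$ gives $zg\in K$. So the map is injective.

A compact subset of $\mathcal X$ lifts to a compact set of semisimple representations, on which the minimal energy is bounded. Its preimage in $\mathcal H$ is therefore compact. A proper continuous bijection onto a locally compact Hausdorff space is a homeomorphism. ∎

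## 4. Proof of Theorem A(1)–(3)

A *frame* is a section of $P\times_KG$, or of its pull-back to $\tilde X$. We view it as a map from $\mathbb C^m$ to the Hermitian bundle $P\times_K\mathbb C^m$. A frame is *$\rho$-equivariant* if $e(\gamma x)=e(x)\rho(\gamma)^{-1}$.

**Step 1: parallel frames extend across $Z$.** Let $\|b\|_{0,a}<\infty$. Trivialise $P$ over the closed star of a vertex $v$, and let $U$ be the open star. The connection form $b'$ of $A+\psi$ satisfies $|b'|\le C\ell^{a-1}$.

On an $n$-simplex $\sigma$, the function $\ell$ is comparable to the second smallest barycentric coordinate. Hence
$$\ell(y+t(x-y))\ge ct\,\ell(x)\qquad(x,y\in\sigma,\ 0\le t\le1). \tag{6}$$

Shrink a loop in $U\setminus Z$ towards $v$ by the factor $t$. By (6), the integral of $|b'|$ over the shrunken loop is $O(t^a)$, and its integral along the track of the base point is bounded. So the holonomy of the loop is conjugate, by elements of a compact set, to matrices tending to $1$. It is therefore trivial, and there is a parallel frame $e$ on $U\setminus Z$.

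Let $x,y\in(\sigma\cap U)\setminus Z$ be at Euclidean distance $\varepsilon$. Move each a fraction $\varepsilon$ of the way towards the barycentre of $\sigma$, and join the new points by a segment. By (6), the resulting path from $x$ to $y$ has $\int|b'|\le C\varepsilon^a$. Thus $e^{\pm1}$ are bounded and Hölder continuous on $(\sigma\cap U)\setminus Z$. By admissibility, their continuous extensions agree on common faces.

Now let $n=2$ and $b\in L^2_{1,\delta}$ with $\delta>0$. By the trace theorem, $\int|b|=O(e^{-\delta t/2})$ on $\{t\}\times\mathrm{Lk}\,v$, and uniformly on the radial segments from $t$ to $t+1$. These bounds are summable over integer $t$. As above, the local holonomy is trivial and $e^{\pm1}$ have limits at $v$.

In both cases, the transition functions between these frames are locally constant, because $Z$ does not locally disconnect $X$. We obtain $\rho\in\mathcal R$ and a continuous $\rho$-equivariant frame on $\tilde X$ that is parallel over $\tilde X_*$. In particular $\pi(\rho)\in\mathcal X_P$. In both cases we also have $\psi\in L^2$.

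**Step 2: a pair gives a harmonic metric.** Assume only that $\psi\in L^2$ and that there is a parallel $\rho$-equivariant frame $e$ over $\tilde X_*$. Put $h=e^*e$. Then
$$\theta=-2e^{-1}\psi e,\qquad d^*\theta=-2e^{-1}(d_A^*\psi)e. \tag{7}$$
So $\theta$ is coclosed and balanced, and (5) holds pointwise off $Z$.

Let $f=\log\operatorname{tr}h$. Then $df$ is balanced and $|df|\le2|\psi|$, so $f\in H^1_{\rm loc}$. The Cauchy–Schwarz inequality gives
$$|d\operatorname{tr}h|^2\le\operatorname{tr}h\;\operatorname{tr}(dh\cdot h^{-1}dh).$$
By (5), therefore, $\Delta f\ge0$ off $Z$.

Let $\chi_\varepsilon$ be $0$ for $\ell\le\varepsilon^2$, be $1$ for $\ell\ge\varepsilon$, and be affine in $\log\ell$ in between. Since $Z$ has codimension two, $d\chi_\varepsilon\to0$ in $L^2_{\rm loc}$. For bounded, compactly supported $\varphi\ge0$ in $H^1$, Green's formula gives $\int df\cdot d(\chi_\varepsilon\varphi)\le0$. Letting $\varepsilon\to0$ shows that $f$ is subharmonic on $\tilde X$.

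By harmonic replacement and Lemma 1, $f$ is locally bounded above. The same argument applies to $\log\operatorname{tr}h^{-1}$. Hence $h^{\pm1}$ are locally bounded and $\theta\in L^2_{\rm loc}$. The same cutoffs now give (4). So $h$ is harmonic, $\rho$ is semisimple, and $E(h)=4\|\psi\|^2_{L^2}$.

**Step 3: injectivity.** Suppose two pairs as in Step 2 define the same point of $\mathcal X$. Their holonomies are semisimple, and hence conjugate. By Lemma 3(c), we can multiply their frames $e,e'$ by constants so that both $\rho$ and $h$ agree. Then $e'e^{-1}$ is an isomorphism of $K$-bundles over $X_*$. It identifies the flat connections, and hence the pairs. It is continuous on $X$ if both frames extend continuously.

**Step 4: the inverse.** Let $\rho_0\in\mathcal H$ with $\pi(\rho_0)\in\mathcal X_P$. There is a continuous $\rho_0$-equivariant frame on $\tilde X$, and by approximation a smooth one, $e_0$. For $\rho\in\mathcal H$ near $\rho_0$, put
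$$\hat h=q_\rho^*h_\rho q_\rho,\qquad w=\bigl((e_0^*)^{-1}\hat he_0^{-1}\bigr)^{1/2}e_0,\qquad e=wq_\rho^{-1}.$$
Then $e$ is a $\rho$-equivariant frame with $e^*e=h_\rho$. The connection for which $e$ is parallel is flat and has holonomy $\rho$. It equals $A_0+b_\rho$, where
$$b_\rho=-(d_{A_0}w)w^{-1}+w\beta_\rho w^{-1},\qquad\beta_\rho=q_\rho^{-1}dq_\rho. \tag{8}$$

By (7) and Lemma 4, $b_\rho$ is a Higgs pair. By Lemma 6 and Proposition 7, it has finite norm $\|\cdot\|_{k,a}$ and is continuous in $\rho$ for that norm. For $n=2$, choose $a\in(\delta/2,\alpha)$. Then $\|\cdot\|_{k,a}$ dominates the $L^2_{k,\delta}$ norm, since it bounds the cylindrical derivatives of $b$ by a multiple of $e^{-at}$.

By Step 3, the gauge class of $b_\rho$ depends only on $\pi(\rho)$. By Proposition 7, these local families define a continuous inverse of holonomy on $\mathcal X_P$.

**Step 5: continuity of holonomy.** Since $\tilde X_*$ is connected, $\Gamma$ is generated by finitely many piecewise linear loops in $X_*$. Our norms control the $L^1$ norm of $b-b'$ along these loops; in the Sobolev case this is the trace theorem. So holonomy is continuous.

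The statement about energy follows from Proposition 7. This proves parts 1 and 2. For part 3, apply Step 2, choose $P$ with $\pi(\rho)\in\mathcal X_P$, and apply Steps 4 and 3. ∎

**Comparison with [DMW].** There $n=2$, $A_0$ is trivial near the vertices, and $A-A_0$ and the gauge transformations are also required to be balanced. This is only a choice of gauge, as we now check.

A gauge transformation between two pairs satisfies $d_{A_0}g=g(A'-A_0)-(A-A_0)g$. So $d_{A_0}g$ lies in $L^2_{1,\delta}$, and it is balanced when both connections are.

It remains to make Step 4 produce balanced connections. First make the frame $\tilde e=e_0q_\rho^{-1}$ parallel for $A_0$ near each vertex, by precomposing with a radial map that collapses a small ball. Then $\eta=\sum_\sigma\tilde e^{-1}(d_{A_0}\tilde e)(\nu_\sigma)$ has compact support in each open edge. Multiply $\tilde e$ on the right by $\exp(-y\chi(y)\eta/j)$. Here $y$ is the normal coordinate, $\chi$ is a cutoff equal to $1$ near $0$, and $j$ is the number of adjacent triangles.

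Now $d_{A_0}\tilde e$ is balanced, and $\tilde e$ is still continuous in $\rho$. In Step 4 take $e=((\tilde e^*)^{-1}h_\rho\tilde e^{-1})^{1/2}\tilde e$. By the chain rule, $b_\rho$ is balanced. Restricting to irreducible representations recovers [DMW]. Their target should be read as the union of all components with the given underlying bundle.

## 5. Proof of Theorem B

Fix $\rho_0\in\mathcal H$, and put $h_0=h_{\rho_0}$ and $\theta_0=h_0^{-1}dh_0$. Sections and adjoints now refer to $\rho_0$ and $h_0$.

**Function spaces.** Let $\mathsf M$ be the space of section-valued functions or 1-forms $\omega$, given separately on each $n$-simplex minus $Z$, with
$$\sup_x\ell(x)^{1-a}|\omega|_{k,1/2;x}<\infty.$$
Suprema are taken over a fundamental domain. Let $\mathsf W$ be the space of continuous sections $s$ with $ds\in\mathsf M$, normed by $\sup|s|+\|ds\|_{\mathsf M}$.

With matrix values, $\mathsf W$ is a Banach algebra closed under pointwise inversion, and $\mathsf M$ is a $\mathsf W$-module. Forms that are smooth on each closed simplex belong to $\mathsf M$ and multiply it boundedly. By Lemma 4, $\theta_0\in\mathsf M$, and $\dagger$ is bounded on both spaces.

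From now on take values in $\mathfrak g$. Let $\mathsf Y$ be the space of functionals
$$\xi\longmapsto\operatorname{Re}\int_X\operatorname{tr}(F\cdot d\xi+f\xi),\qquad F,f\in\mathsf M,$$
on $H^1$ sections. It is a Banach space for the quotient norm.

**The equation.** For $\rho$ near $\rho_0$ in $G^I$, the construction in Lemma 6 defines $\beta=\beta_\rho$ on each simplex of $\Omega$. Extend it $\rho_0$-equivariantly, simplex by simplex. For $s\in\mathsf W$, put
$$\Theta=\theta_0-\beta+\bigl(d(e^s)e^{-s}-e^s\beta e^{-s}\bigr)^\dagger,$$
$$\Phi(\rho,s)(\xi)=\operatorname{Re}\int_X\operatorname{tr}\bigl(\Theta\cdot(d\xi+[\beta,\xi])\bigr).$$
The map $\Phi$ is real analytic into $\mathsf Y$, because it is built from $\beta_\rho$, the exponential series and bounded multilinear maps. Also $\Phi(\rho_0,0)=0$.

Suppose $\rho\in\mathcal R$ and write $q=q_\rho$. The $G$-valued map
$$h=(q^*)^{-1}e^{s^*}h_0\,q^{-1} \tag{9}$$
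is $\rho$-equivariant and satisfies $h^{-1}dh=q\Theta q^{-1}$. Moreover $d(q\xi q^{-1})=q(d\xi+[\beta,\xi])q^{-1}$. So $\Phi(\rho,s)=0$ if and only if $h$ satisfies (4).

We have not required $h$ to be Hermitian. This will follow from a symmetry. Cyclicity of the trace gives
$$\operatorname{tr}\bigl(h^{-1}dh\cdot d(h^{-1}\xi h)\bigr)=\operatorname{tr}(dh\,h^{-1}\cdot d\xi).$$
Use this for bounded $\xi$ and take adjoints. It shows that $h^*$ satisfies (4) whenever $h$ does. In (9), $h^*$ corresponds to $s^\dagger$. Thus
$$\rho\in\mathcal R,\quad\Phi(\rho,s)=0\quad\Longrightarrow\quad\Phi(\rho,s^\dagger)=0. \tag{10}$$
If $s=s^\dagger$, then $e^{s^*}h_0=e^{s^*/2}h_0e^{s/2}$, so $h$ takes values in $N$.

**The linearisation.** The derivative of $\Phi$ in $s$ at $(\rho_0,0)$ is
$$(Ls)(\xi)=\operatorname{Re}\int_X\operatorname{tr}\bigl((ds)^\dagger\cdot d\xi\bigr).$$
Its kernel is the space $\mathfrak z$ of constant sections, which is the Lie algebra of the centraliser of $\rho_0$. Let $\mathsf Y_0\subset\mathsf Y$ be the annihilator of $\mathfrak z$, and let $\mathsf W_0=\{s\in\mathsf W:s(x_0)\perp\mathfrak z\}$.

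For $y\in\mathsf Y_0$, the Rellich and Lax–Milgram theorems give an $H^1$ solution of $Ls=y$. On $\tilde X$ this is a system of type (1), where $J$ represents the inner product $\operatorname{Re}\operatorname{tr}(\xi^\dagger\eta)$. Since $\int_{B(x,r)}\ell^{2a-2}\le Cr^{n-2+2a}$, Lemma 1 gives $s\in C^a$. Lemma 2 then gives $ds\in\mathsf M$. Hence $L:\mathsf W_0\to\mathsf Y_0$ is a bounded bijection, and so an isomorphism.

The subspace $\mathsf Y_0$ is closed and has finite codimension. Choose a bounded projection $\Pi$ onto it. By the analytic implicit function theorem, $\Pi\Phi(\rho,s)=0$ has a unique small solution $s(\rho)\in\mathsf W_0$, analytic on a neighbourhood of $\rho_0$ in $G^I$. The remaining equation is $\kappa(\rho)=0$, where
$$\kappa(\rho)=\Phi(\rho,s(\rho))|_{\mathfrak z}$$
is an analytic map to a finite-dimensional space.

**Part 1.** We claim that, near $\rho_0$,
$$\mathcal H=\{\rho\in\mathcal R:\ \kappa(\rho)=0,\ s(\rho)(x_0)=0\}. \tag{11}$$

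Let $\rho\in\mathcal H$ be near $\rho_0$. By Proposition 7 with $k+1$ derivatives, $s=\log(h_0^{-1}q_\rho^*h_\rho q_\rho)$ is small in $\mathsf W$. It vanishes at $x_0$, and (9) returns $h_\rho$. Thus $\Phi(\rho,s)=0$, so $s=s(\rho)$ and $\kappa(\rho)=0$.

Conversely, let $\rho$ lie in the right side of (11). By (10), $s(\rho)^\dagger$ is also a small solution in $\mathsf W_0$, so it equals $s(\rho)$. Then (9) is a harmonic metric with $h(x_0)=1$. This proves (11).

So $\mathcal H$ is analytic. In (8) we now have $\hat h=e^{s(\rho)^*}h_0$. The square root defining $w$ is analytic by holomorphic functional calculus in the analogue of $\mathsf W$ for endomorphisms of $P\times_K\mathbb C^m$. Hence $b_\rho$ is analytic for $\|\cdot\|_{k,a}$, as a form on the disjoint union of the simplices. The other assertions are in Proposition 7.

**Part 2.** After conjugation, $\rho_0\in\mathcal H$. For $\xi\in\mathfrak z=\mathfrak g^G$ we have $d\xi+[\beta,\xi]=0$, so $\kappa\equiv0$. Since $\mathfrak g^G$ is closed under $*$, the space $\mathsf W_0$ is closed under $\dagger$. By (10) and uniqueness, $s(\rho)=s(\rho)^\dagger$ for all $\rho\in\mathcal R$ near $\rho_0$. Thus (9) is a harmonic metric for each such $\rho$, and (8) gives the required family.

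**Part 3.** The preimage in $\mathcal H$ of the given compact set is compact. So it lies in the intersection $\mathcal H_1$ of $\mathcal H\cap\pi^{-1}(\mathcal X_P)$ with a closed ball about $0$ in the space of matrix tuples. By part 1, $\mathcal H_1$ is compact, semianalytic and $K$-invariant.

By Proposition 7, the continuous subanalytic functions
$$\min_{g\in K}|g\rho g^{-1}-\rho'|\qquad\text{and}\qquad|\pi(\rho)-\pi(\rho')|$$
have the same zeros on $\mathcal H_1\times\mathcal H_1$. In this situation, the Łojasiewicz inequality [BM, Theorem 6.4] bounds the first by a constant times a positive power of the second.

Cover $\mathcal H_1$ by finitely many open sets on which the families $b_\rho$ are bounded and Lipschitz. If $z$ and $z'$ are close, they have lifts in one of these sets at distance at most $C|z-z'|^\epsilon$, and the estimate follows. Otherwise it follows from boundedness. ∎

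## 6. Proof of Theorem A(4)

Let $S$ be a closed oriented piecewise flat surface of genus at least two. By Gauss–Bonnet, its largest cone angle $\vartheta$ exceeds $2\pi$. Let $v$ be a vertex with this angle. The links are circles, so $\alpha(S)=2\pi/\vartheta$.

We use the irreducible representation $\mathrm{PSL}(2,\mathbb R)\to G=\mathrm{SL}(3,\mathbb C)$ and the associated totally geodesic hyperbolic plane in $N$. All $\mathrm{SU}(3)$-bundles on $S$ are trivial.

**The upper bound.** The uniformising map of the Riemann surface $S$ is conformal, and hence harmonic. It gives a Higgs pair of finite energy with irreducible holonomy. A conformal coordinate $z$ at $v$ has $|z|=r^\alpha$, and the uniformising map has nonzero derivative in $z$. Hence $|\psi|\asymp r^{\alpha-1}$ near $v$. In the cylindrical metric this reads $|\psi|\asymp e^{-\alpha t}$.

By Step 3, every finite-energy pair defining this point of $\mathcal X$ has the same $|\psi|$. Also $|b|\ge|\psi|$. So no such pair lies in $L^2_{k,\delta}$ for $\delta\ge2\alpha$, and none has finite norm $\|\cdot\|_{0,a'}$ for $a'>\alpha$. Holonomy is therefore not surjective in these cases.

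**Higher dimensions.** Let $X$ be a triangulated product of $S$ with a flat $(n-2)$-torus. Each tangent cone is the product of a two-dimensional cone with $\mathbb R^{n-2}$.

Take a homogeneous harmonic function of degree less than $1$ on such a cone. By difference quotients, its derivatives along $\mathbb R^{n-2}$ are harmonic and locally $H^1$. They have negative degree, so they vanish by the expansion in Lemma 1. Thus $\alpha(X)=\alpha(S)$.

The pull-back of the pair above has $|\psi|\asymp\ell^{\alpha-1}$ near generic points of $\{v\}\times T^{n-2}$. Surjectivity again fails for all exponents greater than $\alpha$.

**The lower bound.** Use instead the complete hyperbolic metric in the conformal class of $S$ minus its vertices. Its developing map is again harmonic. In a cusp with coordinate $x+iy$, the flat connection has the following form in a unitary frame, before embedding in $G$:
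$$d+\frac1y\begin{pmatrix}dy/2&dx\\0&-dy/2\end{pmatrix}.$$
Use these frames to extend the bundle over the vertices. The coordinates $(x,y)$ are asymptotically affine in the cylindrical coordinates, and $\int^\infty y^{-2}dy<\infty$. So this pair lies in $L^2_{k,\delta}$ for all $k$ and all $\delta\le0$. Its holonomy around each vertex is a nontrivial unipotent element, so it does not factor through $\pi_1(S)$. ∎
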